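\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\eps}{\varepsilon}
\newcommand{\rmax}{r_{\rm max}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Unif}{\mathcal{U}_{n,m,k}}

\title{On the diameter of random satisfiable $k$-CNF formulas:\\ a short proof without planting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost no $k$-CNF formula with $n$ variables and clause-variable ratio above $2^k\ln 2$ is satisfiable. Feige, Flaxman and Vilenchik studied the rare formulas that are. They showed that for $k\ge 20$ and ratio at least $(1+0.99^k)2^k\ln 2$, almost all of them have a solution space of diameter at most $50k2^{-k}n$. Their proof passes to the planted distribution at a cost exponential in $n$, which must then be estimated and overcome. We give a shorter proof that counts satisfiable formulas directly. A formula with a distant solution can be padded with extra clauses in many ways, so that it stays satisfiable and can be recovered from the result. Hence such formulas are rare. The argument gives the better bound $12\cdot 2^{-k}n$, and one more estimate extends it to all ratios of at least $2^k\ln 2+1$.
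\end{abstract}

\section{Introduction}

Random $k$-CNF formulas are a standard setting for the study of the geometry of solution spaces. A \emph{clause} is a disjunction of $k$ literals on distinct variables, so there are
\[
N=2^k\binom nk
\]
clauses over $n$ variables. A \emph{formula} is a set of clauses, and a formula with $m$ clauses has \emph{density} $m/n$. Throughout, $k$ is fixed and $n$ tends to infinity. The satisfiability of a random formula has a sharp threshold in the density \cite{Friedgut}. This threshold was located at $2^k\ln 2-O(k)$ in \cite{AP}, and at $2^k\ln 2-(1+\ln 2)/2+o_k(1)$ in \cite{CP}.

The \emph{diameter} $\rmax(F)$ of a satisfiable formula $F$ is the largest number of variables on which two of its satisfying assignments differ. We are interested in its typical value under $\Unif$, the uniform distribution over satisfiable formulas with $m$ clauses.

We first recall the earlier results. For large $k$ and density a little below the threshold, the work of Achlioptas and Ricci-Tersenghi \cite{AR} implies that the diameter is typically at least about $n/2$. When the density is a sufficiently large constant, Coja-Oghlan, Krivelevich and Vilenchik \cite{CKV} showed that the satisfying assignments typically agree on all but a small fraction of the variables. Feige, Flaxman and Vilenchik \cite{FFV} proved that the drop in diameter happens near the threshold: for $k\ge 20$ and $m/n\ge(1+0.99^k)2^k\ln 2$, all but a $o(1)$-fraction of satisfiable formulas have $\rmax(F)\le 50k2^{-k}n$. We are not aware of another proof of their theorem.

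\medskip
\noindent We give a short, self-contained proof of the following stronger form.

\begin{theorem}\label{thm:main}
Let $k\ge 20$ and $m/n\ge(1+0.99^k)2^k\ln 2$, and let $F$ be drawn from $\Unif$. Then with probability $1-e^{-\Omega(n)}$,
\[
\rmax(F)\le 12\cdot 2^{-k}n .
\]
\end{theorem}

A few remarks on the statement are in order.
\begin{enumerate}
\item Since $12\le 50k$, it contains the theorem of \cite{FFV}.
\item The constant in $\Omega(n)$ depends only on $k$. The density may grow with $n$, as long as satisfiable formulas with $m$ clauses exist.
\item Section~\ref{sec:closer} weakens the assumption to $m/n\ge 2^k\ln 2+1$. That section is not needed for Theorem~\ref{thm:main}.
\end{enumerate}
The main contribution is the proof. The quantitative gains are by-products, and we do not claim that they are beyond the reach of the earlier method.

\subsection{Techniques}

The difficulty with $\Unif$ is that it conditions on an event whose probability is exponentially small and not known explicitly. The proof in \cite{FFV} handles this through the \textbf{planted distribution}, in which one fixes an assignment and samples clauses that it satisfies. The expected number of distant pairs of solutions is written as a planted expectation times an unknown factor. By Cauchy--Schwarz, that factor is at most the expected number $W$ of solutions of a planted formula. One then proves $W\le e^{40k2^{-k}n}$ by working at one radius, and finds a second, larger radius beyond which the planted expectation is small enough to outweigh $W$.

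Our proof has no planted distribution, no second moment and no counterpart of $W$. It never estimates the probability of satisfiability. We measure distances from the lexicographically first solution of $F$, and use \textbf{padding}. Suppose that flipping a given set of variables in the first solution produces another solution. Add to $F$ any clauses that the first solution satisfies and the other one violates. The first solution is still the first, so both assignments can be read off the padded formula, and the added clauses can be recognized and removed. Thus each such $F$ owns a large family of satisfiable formulas. There is not enough room for many of these families, because a random formula with more than $m$ clauses is no more likely to be satisfiable than one with $m$ clauses. This is Proposition~\ref{prop:pad}, and the rest of the proof is a single union bound.

Several ingredients come from elsewhere. We count by means of a random ordering, as in Lubell's proof of Sperner's theorem \cite{Lubell} and Katona's proof of the set-pair inequality \cite{Katona}. A random ordering of all clauses also appears in \cite{KSV}, where it defines a different distribution on satisfiable formulas. That a lexicographic optimum survives the addition of constraints which it satisfies is basic to the theory of LP-type problems \cite{MSW}. Enlarging a set and then decoding it by a canonical choice is familiar from encoding arguments such as \cite{ALWZ}. Finally, the sum in our union bound is essentially the one estimated in \cite[Section~3]{FFV}, and is related to the pair counts in \cite{MMZ,AR}. As in \cite{FFV}, we treat large and small distances separately.

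\section{Relating a formula to its paddings}\label{sec:pad}

For a satisfiable formula $G$, with any number of clauses, let $\varphi(G)$ be its lexicographically first satisfying assignment. For a set $D$ of variables, let $\varphi_D(G)$ be obtained from $\varphi(G)$ by flipping the variables in $D$. The following bound holds at every density.

\begin{proposition}\label{prop:pad}
Fix a set $D$ of variables, and let $v$ be the number of $k$-sets of variables that meet $D$. If $m\ge 1$ and $F$ is drawn from $\Unif$, then
\[
\Pr[\varphi_D(F)\text{ satisfies }F]\le N\left(1-\frac vN\right)^m .
\]
\end{proposition}

\begin{proof}
Let $\cS$ be the family of satisfiable formulas with $m$ clauses, and let $\cB$ consist of those $F\in\cS$ that are satisfied by $\varphi_D(F)$. We may assume that $\cB$ is not empty.

For $F\in\cB$, let $P(F)$ be the set of clauses satisfied by $\varphi(F)$ and violated by $\varphi_D(F)$. It is disjoint from $F$. On each $k$-set of variables exactly one clause is violated by $\varphi_D(F)$, and $\varphi(F)$ satisfies this clause if and only if the $k$-set meets $D$. Hence $|P(F)|=v$. Call $G$ a \emph{padding} of $F$ if
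\[
F\subseteq G\subseteq F\cup P(F).
\]
In this case $\varphi(F)$ satisfies $G$, while every earlier assignment violates a clause of $F\subseteq G$. So $\varphi(G)=\varphi(F)$, and $F$ is exactly the set of clauses of $G$ satisfied by $\varphi_D(G)$. Thus \emph{a padding is satisfiable, and is a padding of only one $F\in\cB$}.

List all $N$ clauses in a uniformly random order. Let $X$ be the number of $F\in\cB$ such that some prefix of the list is a padding of $F$. A given $F$ is counted exactly when its $m$ clauses come first among the $N-v$ clauses outside $P(F)$, which has probability $1/\binom{N-v}{m}$. On the other hand, $X\le N$, since each of the $N$ nonempty prefixes accounts for at most one $F$. Moreover, if $X>0$, then the first $m$ clauses of the list lie in a padding, and so form a member of $\cS$. Therefore
\[
\frac{|\cB|}{\binom{N-v}{m}}=E[X]\le N\cdot\Pr[X>0]\le N\cdot\frac{|\cS|}{\binom Nm}.
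\]
Rearranging gives $|\cB|/|\cS|\le N\binom{N-v}{m}/\binom Nm\le N(1-v/N)^m$.
\end{proof}

\section{The Uniform Setting}\label{sec:uniform}

Let $F$ be drawn from $\Unif$. For $x\in[0,1]$ with $xn$ an integer, let $f_x$ be the number of satisfying assignments of $F$ at distance $xn$ from $\varphi(F)$. Write
\[
m/n=(1+\eps)2^k\ln 2,\qquad g(x)=1-(1-x)^k .
\]

\begin{lemma}\label{lem:first}
\[
E[f_x]\le N\binom{n}{xn}2^{-(1+\eps)g(x)n}.
\]
\end{lemma}

\begin{proof}
If $|D|=xn$, then a random $k$-set of variables misses $D$ with probability at most $(1-x)^k$. Hence $v/N\ge 2^{-k}g(x)$, and
\[
(1-v/N)^m\le e^{-m2^{-k}g(x)}=2^{-(1+\eps)g(x)n}.
\]
Now sum Proposition~\ref{prop:pad} over the $\binom n{xn}$ choices of $D$.
\end{proof}

Since $N$ is polynomial in $n$, any exponential decay of the remaining factor will do. The bound $\binom n{xn}\le 2^n$ suffices for large distances, and $\binom n{xn}\le(e/x)^{xn}$ for small ones.

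\begin{proposition}\label{prop:far}
Let $k\ge 20$ and $\eps\ge 0.99^k$. There is $\delta=\delta(k)>0$ such that $E[f_x]\le N2^{-\delta n}$ for all $x\in[1/6,1]$.
\end{proposition}

\begin{proof}
Take $\delta=0.99^k-2(5/6)^k$, which is positive because $1.188^k>2$. Then
\[
(1+\eps)g(x)\ge(1+0.99^k)\bigl(1-(5/6)^k\bigr)\ge 1+\delta .
\]
Apply Lemma~\ref{lem:first} with $\binom n{xn}\le 2^n$.
\end{proof}

\begin{proposition}\label{prop:near}
Let $k\ge 20$ and $\eps\ge 0$. Then $E[f_x]\le N(e/3)^{xn}$ for all $x\in[6\cdot 2^{-k},1/6]$.
\end{proposition}

\begin{proof}
Write $x=3\cdot 2^{-t}$, so that $t\in[4,k-1]$. The function
\[
h(t)=t\,(x+1/k)=3t2^{-t}+t/k
\]
is convex on this interval, as $h''(t)$ has the sign of $t\ln 2-2$. Its values at the endpoints are $3/4+4/k$ and $1-1/k+6(k-1)2^{-k}$. Both are at most $1$, since $k\ge 20$ and $6k^2\le 2^k$. So $h(t)\le 1$ throughout. Using $(1-x)^k\le e^{-kx}\le 1/(1+kx)$, we get
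\[
g(x)\ge\frac{x}{x+1/k}\ge tx .
\]
Apply Lemma~\ref{lem:first} with $\binom n{xn}\le(e/x)^{xn}=(e/3)^{xn}2^{txn}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

If $\rmax(F)>12\cdot 2^{-k}n$, then by the triangle inequality some satisfying assignment is at distance more than $6\cdot 2^{-k}n$ from $\varphi(F)$. There are at most $n$ such distances. By Markov's inequality and Propositions~\ref{prop:far} and~\ref{prop:near},
\[
\Pr[\rmax(F)>12\cdot 2^{-k}n]\le\sum_{x>6\cdot 2^{-k}}E[f_x]
\le nN\left(2^{-\delta n}+(e/3)^{6\cdot 2^{-k}n}\right).
\]
The right-hand side does not depend on $m$. It is $e^{-\Omega(n)}$, because $N\le(2n)^k$ and $e<3$. \qed

\section{Moving to within a constant of the threshold}\label{sec:closer}

The authors of \cite{FFV} report calculations, with details omitted, suggesting that their theorem extends to density $2^k\ln 2+O(k)$. Here we prove such an extension. The assumption $\eps\ge 0.99^k$ was used only in Proposition~\ref{prop:far}, so it is enough to sharpen that step.

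\begin{proposition}\label{prop:closer}
Proposition~\ref{prop:far} holds, with a different $\delta(k)>0$, for all $\eps\ge 1.44\cdot 2^{-k}$. Consequently, Theorem~\ref{thm:main} holds for all $k\ge 20$ and $m/n\ge 2^k\ln 2+1$.
\end{proposition}

\begin{proof}
Let $x\in[1/6,1]$ and put $y=1-2x\in[-1,2/3]$. We claim that
\begin{equation}\label{eq:claim}
(1-x)^k=2^{-k}(1+y)^k\le 1.4\cdot 2^{-k}+y^2/2 .
\end{equation}
For $y\le 1/(3k)$ this follows from $(1+y)^k\le e^{1/3}<1.4$. On $[1/(3k),2/3]$ the function $2^{-k}(1+y)^k/y^2$ is convex, being a positive combination of integer powers of $y$. Its values at the endpoints are at most $13k^22^{-k}$ and $\frac94(5/6)^k$. Both are below $1/2$ for $k\ge 20$, which proves \eqref{eq:claim}.

Let $\eps_0=1.44\cdot 2^{-k}$ and
\[
\delta=(1+\eps_0)(1-1.4\cdot 2^{-k})-1=0.04\cdot 2^{-k}-2.016\cdot 4^{-k}>0 .
\]
Since $1+\eps_0\le 1/\ln 2$, inequality \eqref{eq:claim} gives, for $\eps\ge\eps_0$,
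\[
(1+\eps)g(x)\ge(1+\eps_0)g(x)\ge 1+\delta-\frac{y^2}{2\ln 2}.
\]
The Chernoff bound for $n$ fair coins gives $\binom n{xn}\le 2^ne^{-y^2n/2}$. Substituting both estimates in Lemma~\ref{lem:first} yields $E[f_x]\le N2^{-\delta n}$.

Finally, $m/n\ge 2^k\ln 2+1$ means that $\eps\ge 2^{-k}/\ln 2>\eps_0$, so the proof in Section~\ref{sec:proof} applies unchanged.
\end{proof}

By \cite{CP}, for large $k$ the density $2^k\ln 2+1$ exceeds the satisfiability threshold by less than $2$. We do not determine the diameter in the remaining interval.

\end{document}
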